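\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ro}{r_{\mathrm{odd}}}
\newcommand{\ru}{r_{\mathrm{u}}}

\title{Short proofs of three bounds on odd- and unique-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many colours does an edge-colouring of $K_n$ need if each copy of $H$ is to contain a colour class of odd size, or one of size exactly one? The answers are the odd-Ramsey number $\ro(n,H)$ and the unique-Ramsey number $\ru(n,H)$.

Das and Wu recently proved three theorems on these parameters. We give short proofs of all three, quoting only Dirac's theorem, and strengthen two of them. A single double count shows that $\ro(n,K_{s,t})>(n/t)^{2/s}$ for $s\geq 3$, even $t$ and large $n$. One path-extension argument shows that, for even $n$, minimum degree $n/2+1$ forces the odd-Ramsey number of the Hamilton cycle to be at least three. Lastly, an extremal choice followed by a greedy step gives $\ru(n,C_n)>n/4$, and a different extremal choice improves this to $n/3$.
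\end{abstract}

\section{Introduction}

\subsection{From Ramsey numbers to odd and unique colours}

Ramsey theory asks how many colours are needed on the edges of a graph $G$ if no copy of a graph $H$ may be monochromatic. Many variants make other demands on the copies of $H$. Erd\H{o}s and Gy\'arf\'as \cite{EG}, for example, studied colourings in which each copy sees at least a given number of colours.

We consider two demands on the sizes of the colour classes. The \emph{odd-Ramsey number} $\ro(G,H)$, which comes from Alon's work on graph-codes \cite{Alon}, is the least $r$ for which $E(G)$ has an $r$-colouring such that each copy of $H$ has an odd number of edges of some colour. If each copy must have exactly one edge of some colour, we obtain the \emph{unique-Ramsey number} $\ru(G,H)$, studied by Yip \cite{Yip}. When $G=K_n$ these are written $\ro(n,H)$ and $\ru(n,H)$.

\subsection{Earlier work on complete bipartite graphs and Hamilton cycles}

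Let $s\leq t$ be fixed, with $st$ even. A result of Axenovich, F\"uredi and Mubayi \cite{AFM} gives $\ro(n,K_{s,t})=O(n^{(2s+2t-4)/(st)})$, while Boyadzhiyska, Das, Lesgourgues and Petrova \cite{BDLP1} proved the lower bound $(1+o(1))(n/t)^{1/\lceil s/2\rceil}$. For odd $s$, these exponents stay apart as $t$ grows.

The same four authors \cite{BDLP2} showed that $\ro(n,C_n)=\Theta(\sqrt n)$ for even $n$, and asked about $\ru(n,C_n)$. They also introduced $\ro(n,d;C_n)$, the minimum of $\ro(G,C_n)$ over $n$-vertex graphs $G$ with $\delta(G)\geq d$. For even $n$, they proved that it equals $2$ at $d=n/2$ and is at least $3$ at $d=n/2+4$.

Das and Wu \cite{DW} advanced all three problems. They obtained an exponent for $K_{s,t}$ that tends to $2/s$ also for odd $s$, lowered $n/2+4$ to $n/2+1$, and showed that $\ru(n,C_n)$ is linear in $n$. We know of no other proofs of these results.

\subsection{Our results}

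The paper \cite{DW} has three main theorems, and we reprove each of them in full. The first says that
\begin{equation}\label{eq:DW}
\ro(n,K_{s,t})>n^{1/\left(\frac s2+\frac1{2\lfloor t/8\rfloor}\right)}
\end{equation}
for fixed $3\leq s\leq t$ with $s$ odd and $t$ even. Here $n$ is understood to be large, and the exponent is read as $0$ when $t<8$. The proof in \cite{DW} combines a count from \cite{BDLP1} with a theorem of Naor and Verstra\"ete \cite{NV} on even covers of hypergraphs. We show that counting alone gives more. The exponent in \eqref{eq:DW} is less than $2/s$, so \eqref{eq:DW} follows from our first theorem.

\begin{theorem}\label{thm:kst}
Fix an integer $s\geq 3$ and an even integer $t\geq 2$. For all sufficiently large $n$,
\[
\ro(n,K_{s,t})>(n/t)^{2/s}.
\]
\end{theorem}

For the second theorem we keep the switching strategy of \cite{BDLP2,DW}. In \cite{DW} it is carried out through two spanning lemmas, each with three cases, and an analysis of an equivalence relation on the vertices. We replace the two lemmas by one degree count, and the equivalence relation by the choice of a shortest closed walk.

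\begin{theorem}[Das and Wu \cite{DW}]\label{thm:dirac}
For every even $n\geq 6$, we have $\ro(n,n/2+1;C_n)\geq 3$.
\end{theorem}

The third theorem is proved in \cite{DW} in five steps and a special case. These include two path-merging procedures and an application of Dirac's theorem to an auxiliary graph. Our proof has two steps and uses no Hamiltonicity theorem.

\begin{theorem}[Das and Wu \cite{DW}]\label{thm:unique}
For every $n\geq 4$, we have $\ru(n,C_n)>n/4$.
\end{theorem}

Changing the first of the two steps gives a better constant.

\begin{theorem}\label{thm:third}
For every $n\geq 4$, we have $\ru(n,C_n)>n/3$.
\end{theorem}

\textbf{Notation.} All colourings are of edges, and \emph{disjoint} means vertex-disjoint. As in \cite{DW}, a subgraph is \emph{even-chromatic} if all its colour classes have even size, and \emph{odd-chromatic} if not. We apply these terms to walks too, counting edges with multiplicity. An \emph{$\{a,b\}$-path} has ends $a$ and $b$. \emph{Cherries} and \emph{claws} are the stars with two and three leaves. A \emph{linear forest} is a union of disjoint paths, which may be single vertices.

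\textbf{Organisation of the paper.} Sections \ref{sec:kst} and \ref{sec:dirac} treat Theorems \ref{thm:kst} and \ref{thm:dirac}, and Section \ref{sec:unique} treats Theorems \ref{thm:unique} and \ref{thm:third}. The three sections are independent. Section \ref{sec:end} records what remains open.

\section{Odd-Ramsey numbers of complete bipartite graphs}\label{sec:kst}

Like \cite{BDLP1}, we adapt the double count of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. In \cite{BDLP1}, edges of equal colour are paired at each vertex of the part of size $t$, which leaves an edge over when $s$ is odd. We pair up the vertices of that part instead, and the parity of $s$ becomes irrelevant.

\begin{proof}[Proof of Theorem \ref{thm:kst}]
Let $\chi$ be a colouring of $K_n$ with $r=\lfloor (n/t)^{2/s}\rfloor=o(n)$ colours. For each pair $\{u,v\}$ of vertices, let
\[
A(u,v)=\{w\notin\{u,v\}:\chi(wu)=\chi(wv)\}.
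\]
By convexity, every vertex lies in at least $r\binom{(n-1)/r}{2}$ of these $\binom n2$ sets. Their average size is therefore at least $d=(n-1)/r-1=(1+o(1))n/r$, which tends to infinity. By convexity again, some $s$-set $S$ is contained in $A(u,v)$ for at least
\[
\binom n2\binom ds\Big/\binom ns=(1+o(1))\frac{n^2}{2r^s}>(t-1)\frac t2
\]
pairs $\{u,v\}$.

Call two vertices outside $S$ \emph{twins} if each vertex of $S$ sends the same colour to both. This is an equivalence relation, and we have found more than $(t-1)t/2$ pairs of twins. We claim that $t/2$ of these pairs are disjoint. This is clear if some class has at least $t$ vertices. Otherwise, a class of size $m$ contains $\binom m2\leq (t-1)\lfloor m/2\rfloor$ pairs, so the numbers $\lfloor m/2\rfloor$ sum to at least $t/2$, as claimed.

A pair of twins sends an even number of edges of each colour to $S$. Hence $S$ and our $t/2$ pairs form an even-chromatic $K_{s,t}$.
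\end{proof}

\section{Sparse odd-Ramsey numbers of Hamilton cycles}\label{sec:dirac}

Throughout this section, $n\geq 6$ is even and $G$ is an $n$-vertex graph with $\delta(G)\geq n/2+1$, coloured red and blue. Adding degrees shows that
\begin{equation}\label{eq:common}
\text{any two vertices have at least two common neighbours, and at least four if non-adjacent.}
\end{equation}
A closed walk of even length is odd-chromatic exactly when it has an odd number of red edges.

We look for two Hamilton cycles that differ by a short odd-chromatic cycle. This is the method of \cite{BDLP2,DW}, and similar parity switchers were used by Christoph, Nenadov and Petrova \cite{CNP}. The first proposition finds a small switch, and the second makes it spanning.

\begin{proposition}\label{prop:switch}
If $G$ has an odd-chromatic closed walk of even length, then it contains either
\begin{itemize}
\item[(i)] an odd-chromatic cycle $abcda$, together with disjoint $\{a,c\}$- and $\{b,d\}$-paths, or
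\item[(ii)] an odd-chromatic cycle $abcdefa$ whose six vertices have no common neighbour, together with disjoint $\{a,d\}$-, $\{b,f\}$- and $\{c,e\}$-paths.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:extend}
Let $F$ be a union of $k\in\{2,3\}$ disjoint paths in $G$, each with at least one edge. If $k=3$, assume that the six ends have no common neighbour. Then $V(G)$ is covered by $k$ disjoint paths with the same pairs of ends.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
We must find an even-chromatic Hamilton cycle in $G$. Dirac's theorem \cite{Dirac} says that a graph on $n\geq 3$ vertices with minimum degree at least $n/2$ is Hamiltonian. So $G$ has a Hamilton cycle, which we may assume is odd-chromatic.

Apply Proposition \ref{prop:switch}, and call its paths $P_1,P_2$ and, in case (ii), $P_3$, in the order listed. By Proposition \ref{prop:extend}, we may take them to cover $V(G)$. We then have the Hamilton cycles
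\begin{align*}
abP_2dcP_1a\quad&\text{and}\quad adP_2bcP_1a &&\text{in case (i)},\\
abP_2feP_3cdP_1a\quad&\text{and}\quad afP_2bcP_3edP_1a &&\text{in case (ii)}.
\end{align*}
In each case their symmetric difference is the short cycle, which has an odd number of red edges. Thus one of the two has an even number of red edges, and is even-chromatic.
\end{proof}

\subsection{Proof of Proposition \ref{prop:switch}}

Let $W$ be a shortest odd-chromatic closed walk of even length $\ell$. Clearly $\ell\geq 4$. If $\ell\geq 8$, then a common neighbour of two vertices four steps apart splits $W$ into closed walks of lengths $6$ and $\ell-2$, one of which is odd-chromatic. Hence $\ell\in\{4,6\}$.

If $W=abcda$, then $W$ is a cycle, as otherwise it would use each edge an even number of times. By \eqref{eq:common}, each of the pairs $\{a,c\}$ and $\{b,d\}$ is an edge or has two common neighbours outside $W$. This gives (i).

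Now let $W=abcdefa$. All closed walks of length four are even-chromatic, so $W$ stays odd-chromatic if we replace one of its terms by any common neighbour of the two terms beside it. By \eqref{eq:common}, we may thus arrange that $b\neq e$, $d\neq a$ and $f\neq c$. Such replacements also give two facts, both observed for $6$-cycles in \cite{DW}.
\begin{itemize}
\item[(a)] The vertices $a,c,e$ have no common neighbour $y$, since $aycyeya$ would be even-chromatic. By symmetry, $b,d,f$ have none either.
\item[(b)] The vertices $a,c,e$ do not form a triangle, since $aecaeca$ would be even-chromatic.
\end{itemize}
By (a) and \eqref{eq:common}, the vertices $a,c,e$ are distinct, and so are $b,d,f$. Hence $W$ is a cycle. Also by (a), its six vertices have no common neighbour, and $ad\notin E(G)$. The same holds after any rotation of the labels, so by (b) we may assume that $ac\notin E(G)$ as well.

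Now $a$ has at most three neighbours on $W$, so \eqref{eq:common} gives a path $axd$ with $x\notin V(W)$. The vertices $c,e,x$ are adjacent to $d$, so by (a) none of them is a common neighbour of $b$ and $f$. Likewise, none of $b,f,x$ is a common neighbour of $c$ and $e$. By \eqref{eq:common}, each of the pairs $\{b,f\}$ and $\{c,e\}$ is therefore an edge or has two common neighbours outside $V(W)\cup\{x\}$. This gives (ii). \qed

\subsection{Proof of Proposition \ref{prop:extend}}

Gould and Whalen \cite{GW1,GW2} proved extension results of this kind under degree-sum and connectivity conditions. We argue directly, using the standard technique of insertible vertices (see, for example, \cite{Ainouche}). To \emph{insert} a vertex $w$ into a linear forest is to replace an edge $xy$ by a path $xwy$ of $G$.

As in \cite{DW}, choose $F$, with the given pairs of ends, to have as many vertices as possible. Suppose that $F$ is not spanning, and let $z$ be a vertex in a component $K$ of $G-V(F)$. At least four vertices of $F$ have a neighbour in $K$. Indeed, either all of them do, or one does not, and then its four or more common neighbours with $z$ all lie on $F$. As $k\leq 3$, two such vertices $u,v$ lie on the same path. Choose them as close together as possible, so that the set $S$ of vertices strictly between them has no neighbour in $K$.

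Delete $S$ from $F$, or delete the edge $uv$ if $S$ is empty. This leaves $k+1$ paths. Insert vertices of $S$ into them, one at a time, for as long as possible, and call the result $F'$. If all of $S$ has been inserted, then joining $u$ to $v$ through $K$ contradicts the choice of $F$. So some $w\in S\setminus V(F')$ cannot be inserted into $F'$. Nor can $z$, because every edge of $F'$ either belongs to $F$ or has an end in $S$.

It follows that each of $w$ and $z$ has at most $(p+1)/2$ neighbours on any $p$-vertex component of $F'$, and equality requires it to be adjacent to the ends of that component. Outside $F'$, all neighbours of $z$ lie in $K\setminus\{z\}$, and no neighbour of $w$ lies in $K\cup\{w\}$. Therefore
\[
n+2\leq d(w)+d(z)\leq \big(v(F')+k+1\big)+\big(n-v(F')-2\big)=n+k-1.
\]
So $k=3$ and equality holds. But then $z$ is adjacent to all six ends of $F$, contrary to our assumption. \qed

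\section{Unique-Ramsey numbers of Hamilton cycles}\label{sec:unique}

We want a Hamilton cycle on which no colour appears exactly once. From \cite{DW} we take the ideas of securing a colour by fixing two of its edges, and of exchanging claws to control the edges into the set of uncovered vertices. The new point is that one further greedy step leaves many paths whose ends cannot be joined to other paths in an unsecured colour. We can then join up the rest arbitrarily, and use these paths to repair the cycle.

Given some disjoint monochromatic cherries and a set $R$ of vertices outside them, call a monochromatic star \emph{dangerous} if it has at least three vertices in $R$ and shares neither its colour nor its centre with any of the cherries.

\begin{lemma}\label{lem:complete}
Suppose that an $r$-coloured $K_n$ contains $k\geq 1$ disjoint monochromatic cherries of distinct colours, and a set $R$ of at least $3(r-k)$ other vertices, such that no star is dangerous. Then it has a Hamilton cycle on which no colour appears exactly once.
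\end{lemma}

\begin{proof}
Regard the cherries as a spanning linear forest, with all other vertices isolated. As long as possible, choose a colour that does not yet appear and add two edges of that colour, keeping a linear forest. Let $F$ be the final forest, let $U$ be the set of colours missing from it, and put $u=|U|$. It suffices to extend $F$ to a Hamilton cycle with no colour from $U$. This is trivial if $u=0$, so assume that $u\geq 1$.

Call a component of the forest \emph{inner} if it lies within $R$. Each added edge lowers the number of inner components by at most one, so $F$ has at least
\[
3(r-k)-2(r-k-u)\geq 3u
\]
of them. Call an edge of $K_n$ a \emph{link} if it joins ends of two different components of $F$.

We claim that, for each $c\in U$, the links of colour $c$ touch at most two inner components. If these links pairwise intersect, they form a star or a triangle. This has at most two vertices in $R$, since no star is dangerous and no link contains the centre of a cherry. Otherwise two of them, $e$ and $e'$, are disjoint. Two disjoint links of colour $c$ must join the same two components, or we could add both to $F$. A link of colour $c$ touching a third component would be disjoint from $e$ or $e'$, so there is none. This proves the claim.

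We can therefore set aside $u$ inner components that are touched by no link with a colour in $U$. At least three components remain, namely $2u$ or more inner ones and one containing a cherry. Join the remaining components into a cycle by arbitrary links. Any two of these links could be added to $F$ without closing a cycle, so each colour of $U$ appears at most once.

Finally, put the $u$ paths that were set aside into the cycle one at a time, each in place of a link, choosing a link with a colour in $U$ whenever one remains. The new links have no colour from $U$, so we obtain the required Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Colour $K_n$ with $r\leq n/4$ colours. Choose a family of disjoint monochromatic cherries and claws, of distinct colours, that covers as many vertices as possible. Let it have $k$ members, and let $R$ be the set of uncovered vertices. Then $k\geq 1$ because $n-1>r$, and $|R|\geq n-4k\geq 4(r-k)$. Take one cherry from each member. By Lemma \ref{lem:complete}, it is enough to show that no star is dangerous for these cherries and $R$.

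Suppose that a dangerous star has centre $x$. If $x\in R$, the star contains a cherry within $R$, which we could add to the family. Otherwise $x$ is a leaf of some member $T$, and the star contains a claw with all leaves in $R$. Add this claw to the family. Remove $x$ from $T$ if $T$ is a claw, and discard $T$ if it is a cherry. We gain three vertices and lose at most two, a contradiction.
\end{proof}

To reach $n/3$, we let a cherry borrow its third leaf rather than reserve it.

\begin{proof}[Proof of Theorem \ref{thm:third}]
Colour $K_n$ with $r\leq n/3$ colours. Consider a sequence $T_1,\dots,T_k$ of disjoint monochromatic cherries of distinct colours, with uncovered set $R$. A \emph{spare} for $T_i$ is a vertex that is joined to the centre of $T_i$ in the colour of $T_i$, and that either lies in $R$ or is a leaf of an earlier cherry. Choose the sequence and $j\geq 0$ so that $T_1,\dots,T_j$ all have spares, maximising first $k$ and then $j$. We have $k\geq 1$ and $|R|=n-3k\geq 3(r-k)$, so again we need only exclude dangerous stars.

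If $i\leq j$, then either leaf of $T_i$ can be uncovered by changing only leaves of $T_1,\dots,T_i$, at the cost of covering one vertex of $R$. Indeed, if the spare for $T_i$ is not in $R$, we first uncover it by induction on $i$. We then exchange the given leaf for the spare.

Suppose that a dangerous star has centre $x$. The maximality of $k$ gives $x\notin R$. So $x$ is a leaf of some $T_i$, and the star has leaves $z_1,z_2,z_3\in R$. If $i\leq j$, uncover $x$. Two of $z_1,z_2,z_3$ remain uncovered and form a further cherry with $x$, contradicting the maximality of $k$. If $i>j$, discard $T_i$ and put $z_1xz_2$ at the front of the sequence, with spare $z_3$. Each spare for $T_1,\dots,T_j$ is still uncovered or a leaf of an earlier cherry, contradicting the maximality of $j$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We close with the present state of three questions raised in \cite{DW}.

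\medskip
\textbf{Complete bipartite graphs.} Together with \cite{BDLP1}, Theorem \ref{thm:kst} gives $\ro(n,K_{s,t})\geq(1+o(1))(n/t)^{2/s}$ whenever $3\leq s\leq t$ and $st$ is even. The exponent in the upper bound from \cite{AFM} is larger by $(2s-4)/(st)$.

\begin{problem}
For which such $s$ and $t$ is $\ro(n,K_{s,t})=n^{2/s+o(1)}$?
\end{problem}

\textbf{Sparse host graphs.} By Theorem \ref{thm:dirac} and a construction in \cite{BDLP2}, the value of $\ro(n,n/2+1;C_n)$ is $3$ or $4$. A second switch would need more paths, and the count in Proposition \ref{prop:extend} has no slack even with three.

\begin{problem}[Das and Wu \cite{DW}]
Decide which of these two values is correct.
\end{problem}

\textbf{Unique colours on Hamilton cycles.} For even $n$, a colouring of Boyadzhiyska, Das, Lesgourgues and Petrova, presented in \cite{DW}, gives $\ru(n,C_n)\leq n/2+1$. Disjoint cherries use three vertices per colour, so our argument stops at $n/3$.

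\begin{problem}
Is $\ru(n,C_n)=(1/2+o(1))n$?
\end{problem}

\end{document}
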